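\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\dens}{\mathsf{p}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\cvstable}{\xrightarrow[n\to\infty]{\text{stably}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
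\theoremstyle{definition}
\newtheorem{data}{Data}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Maximum likelihood estimator\\ for skew fractional Brownian motion:\\ threshold, rate and efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the skewness parameter $\theta$ of the skew fractional Brownian motion, which solves $\mathrm{d}X=\theta\delta_0(X)\vd t+\mathrm{d}B$ for a noise of Hurst index $H<1/2$, from $n$ regular observations on $[0,1]$. Consistent estimation is possible if and only if $H\geq1/3$. For $1/3<H<1/2$, we prove local asymptotic mixed normality at every $\theta$, with the rate $n^{(3H-1)/2}$ and an explicit information proportional to the local time. We show that the maximum likelihood estimator (MLE) is asymptotically mixed normal and efficient, and that a ratio of two kernel sums reaches the same rate. For $H=1/3$, the optimal rate is $\sqrt{\log n}$.
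\end{abstract}

A drift concentrated at one point is the simplest model of a permeable barrier. The statistical question it raises is whether the strength of the barrier can be read from one trajectory over a finite time, and how precisely.

For the Skew Brownian motion (SBM), the answer came in several steps. The MLE was studied at $\theta=0$ in \cite{LMT14} and shown to be consistent in \cite{LMT19}. Lejay and Mazzonetto \cite{LM} then proved that it is asymptotically mixed normal with rate $n^{1/4}$, using the limit theorems for local times of \cite{Jacod,Maz}. Sticky thresholds have been treated since \cite{AM}. These works rely on the Markov property and on explicit transition densities.

Both tools are lost when the noise is a fractional Brownian motion (fBM), the standard model of anomalous diffusion. The resulting process is the Skew fractional Brownian motion (SFBM). It was constructed for small $H$ in \cite{CG,ART}, and for all $H<1/2$ by Butkovsky, L\^e and Mytnik \cite{BLM}. For $H<1/3$, uniqueness is covered by \cite{BM}, and Girsanov's theorem is known to apply to integrable drifts \cite{BLMa}. For the fBM without drift, statistics related to the local time are studied in \cite{NX,PR,JNNP}, and their fluctuations change nature at $H=1/3$ \cite{JNNP}. We know of no previous result on the estimation of the skewness when $H\neq1/2$.

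In this article, we determine for every $H<1/2$ whether $\theta$ can be estimated, and at which rate. For $1/3<H<1/2$, we prove the fractional counterpart of the limit theorem of \cite{LM}, together with the local asymptotic mixed normality (LAMN) which shows that no estimator does better.

The rate is easy to guess. At the scale of one sampling step, the skewness becomes $\lambda=\theta n^{2H-1}$, and about $N=n^{1-H}$ observations fall near the barrier. The signal-to-noise ratio is thus $\lambda\sqrt N=\theta n^{(3H-1)/2}$. Two obstacles stand in the way of a proof. First, the laws of the paths are mutually singular exactly when estimation is possible, so there is no Girsanov density to start from. We construct a substitute for the score by hiding the path in one short window at a time. Second, the number of bias terms $\lambda^kN$ which exceed the noise $\sqrt N$ is unbounded as $H\uparrow1/2$. We remove them through an expansion of the law near the barrier to any required order.

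Several ideas are borrowed. Revealing more data to bound the information, and writing the score as a conditional expectation, are familiar from \cite{GJ,Gobet}. Fourier bounds on iterated integrals under local nondeterminism appear in \cite{BNP}. The interpolation of covariances comes from cluster expansions \cite{Brydges}, and the dyadic martingale decomposition is the one behind stochastic sewing \cite{Le}. The passage from the likelihood to the MLE follows the scheme of \cite{IH}.

\bigskip
\noindent\textbf{Outline.} Section~\ref{sec:main} states the results. Section~\ref{sec:lik} constructs the likelihood. Section~\ref{sec:local} gives the expansion near the barrier and a central limit theorem. The score is studied in Section~\ref{sec:score} and the limiting information in Section~\ref{sec:info}. Section~\ref{sec:proofs} concludes the proofs.

\section{Main results}\label{sec:main}

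Let $H\in(0,1/2)$, let $B$ be a fBM with $\EE B_t^2=|t|^{2H}$, and let $p_v$ be the centered Gaussian density of variance $v$. We set
\[
\beta:=1-2H\quad\text{and}\quad\alpha:=\beta/H.
\]
A SFBM of parameter $\theta\in\RR$ is a weak solution, in the sense of \cite{BLM}, to
\[
X_t=B_t+\theta L_t,\qquad L_t=\lim_{\eps\to0}\int_0^tp_\eps(X_s)\vd s,\qquad t\in[0,1].
\]
We use the following facts from \cite[Section~2]{BLM}, which are classical for $\theta=0$: a solution exists, the limit is uniform in probability, and $L_1$ has moments of all orders. The local time $L$ is continuous and nondecreasing, and it grows only when $X=0$.

\begin{data}
We observe $X_{i/n}$ for $i=0,\dots,n$. The index $H$ is known.
\end{data}

For $0<v_1<\dots<v_k<1$, let $\gamma_v$ be the Gaussian density of the $n+k$ increments of $B$ along the partition formed by the times $i/n$ and $v_j$. Let $\partial_j$ be the derivative with respect to the increment which starts at $v_j$.

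\begin{proposition}\label{prop:model}
The law $\PP_\theta$ of $X$ is unique, and $L_1>0$ almost surely. The observations have a density, and the likelihood is the entire function
\[
\Lambda_n(\theta)=\sum_{k\geq0}(-\theta)^k\int_{0<v_1<\dots<v_k<1}\partial_1\cdots\partial_k\gamma_v\vd v,
\]
where the integrand is evaluated at the increments of a path equal to $X_{i/n}$ at time $i/n$ and to $0$ at each $v_j$.
\end{proposition}

\subsection{The threshold and the optimal rate}

Set $r_n:=n^{(3H-1)/2}$ if $H>1/3$, and $r_n:=\sqrt{\log n}$ if $H=1/3$.

\begin{theorem}[Threshold]\label{thm:threshold}
\begin{enumerate}
\item[(i)] If $H<1/3$, the laws $\PP_\theta$ on $C([0,1])$ are equivalent. Hence no consistent estimator exists, even from the whole path.
\item[(ii)] If $1/3\leq H<1/2$, they are mutually singular. There are estimators $\hat\theta_n$ such that $r_n(\hat\theta_n-\theta)$ is tight under every $\PP_\theta$. Conversely, for every $\theta$ there is $c>0$ such that all estimators $\tilde\theta_n$ satisfy
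\[
\liminf_{n\to\infty}\max_{\theta'\in\{\theta,\theta+2c/r_n\}}\PP_{\theta'}\big(r_n|\tilde\theta_n-\theta'|\geq c\big)\geq\tfrac14 .
\]
\end{enumerate}
\end{theorem}

\subsection{Asymptotic mixed normality and efficiency of the MLE}

The information is expressed through the interpolation of a two-sided fBM from its values on $\ZZ$. Let $b_u$ and $v_u$ be the conditional mean and variance of $B_u$ given $(B_j)_{j\in\ZZ}$. Let $\zeta$ be the element of the closed linear span of $(B_j)_{j\in\ZZ}$ with $\Cov(\zeta,B_j)=\ind{j\geq1}$. With $\mathsf s$ the spectral density of the unit increments, normalized to have mean one, set
\[
\mathsf a_j:=\frac1{2\pi}\int_{-\pi}^\pi\frac{\cos(j\xi)}{\mathsf s(\xi)}\vd\xi,\qquad
\iota_u:=\Cov(\zeta,B_u),\qquad V_{u,w}:=\Var(b_w-b_u)+v_u+v_w,
\]
and
\begin{equation}\label{eq:J}
J:=\sum_{j\in\ZZ}\int_0^1\!\!\int_j^{j+1}\Big(\mathsf a_j+\frac{\iota_w\,\iota_{u-j}}{V_{u,w}}\Big)\frac{\mathrm{d}w\vd u}{\sqrt{2\pi V_{u,w}}}.
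\end{equation}
Throughout, $G$ is a standard Gaussian variable independent of $X$.

\begin{theorem}[LAMN and the MLE]\label{thm:mle}
Let $1/3<H<1/2$ and $\theta\in\RR$. Then $0<J<\infty$, and the following holds under $\PP_\theta$.
\begin{enumerate}
\item[(i)] There are statistics $\Delta_n$ and $\hat L_n$ such that $\Delta_n\to\sqrt{JL_1}\,G$ stably, $\hat L_n\to L_1$ in probability and, for every $M$,
\[
\sup_{|u|\leq M}\Big|\log\frac{\Lambda_n(\theta+u/r_n)}{\Lambda_n(\theta)}-u\Delta_n+\frac{u^2}2J\hat L_n\Big|\to0\quad\text{in probability.}
\]
\item[(ii)] If $\theta_n$ maximizes $\Lambda_n$ over a compact interval with $\theta$ in its interior, then $r_n(\theta_n-\theta)-\Delta_n/(J\hat L_n)\to0$ in probability. In particular,
\[
n^{(3H-1)/2}(\theta_n-\theta)\cvstable\frac G{\sqrt{JL_1}} .
\]
\end{enumerate}
\end{theorem}

By the convolution theorem for LAMN families \cite{Jeg}, the limit law of any regular estimator is, given $L_1$, a convolution of the law of $G/\sqrt{JL_1}$ with another law. The MLE is therefore efficient.

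\begin{remark}
The constant $J$ does not depend on $\theta$, in contrast with the SBM. At $H=1/2$, only $j=0$ contributes to \eqref{eq:J}, with $V_{u,w}=u+w-2uw$. The formula then gives approximately $1.295$, which is the information at $\theta=0$ found in \cite{LM}.
\end{remark}

\subsection{An explicit estimator}

The series $\Lambda_n$ is not a practical formula, but the optimal rate is reached by a simple statistic. Let $1/3<H<1/2$, write $x^{\langle\alpha\rangle}:=\sgn(x)|x|^\alpha$, and set
\[
m:=\Big\lfloor\frac{1-H}{2\beta}\Big\rfloor\geq1,\qquad c_1:=\frac{2^{-1/(2H)}}{H\sqrt\pi}\,\Gamma\Big(\frac32-\frac1{2H}\Big).
\]
Since the powers of $x^{\langle\alpha\rangle}$ are linearly independent, there are $\kappa_0,\kappa_1\in C_c^\infty(\RR)$ with
\begin{equation}\label{eq:kernels}
\int\kappa_0(x)(x^{\langle\alpha\rangle})^k\vd x=\ind{k=0},\qquad
c_1\int\kappa_1(x)(x^{\langle\alpha\rangle})^k\vd x=\ind{k=1},\qquad0\leq k\leq m.
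\end{equation}

\begin{theorem}[Kernel estimator]\label{thm:kernel}
Let $1/3<H<1/2$ and
\[
\hat L_n:=n^{H-1}\sum_{i=0}^n\kappa_0(n^HX_{i/n}),\qquad
\hat\theta_n:=n^{1-2H}\,\frac{\sum_{i=0}^n\kappa_1(n^HX_{i/n})}{\sum_{i=0}^n\kappa_0(n^HX_{i/n})}.
\]
Under every $\PP_\theta$, $\hat L_n\to L_1$ in probability and
\[
r_n(\hat\theta_n-\theta)\cvstable\frac{\sigma G}{\sqrt{L_1}},\qquad
\sigma^2:=\sum_{j\in\ZZ}\int\kappa_1(x)\,\EE\kappa_1(x+B_j)\vd x .
\]
\end{theorem}

Thus $r_n\hat L_n^{1/2}(\hat\theta_n-\theta)/\sigma$ is asymptotically standard normal, which gives confidence intervals and a test for the presence of the barrier. The estimator measures a cusp $c_1\theta x^{\langle\alpha\rangle}$ in the density of $X$ near $0$, which replaces the jump $\theta\sgn(x)$ of the SBM.

\begin{remark}
At $H=1/3$ we obtain the optimal rate, but no limit law.
\end{remark}

\section{The likelihood}\label{sec:lik}

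\subsection{Setting and a priori estimates}

In the proofs, the sampling step is the unit of time. The process $n^HX_{t/n}$, $t\in[0,n]$, is a SFBM with parameter $\lambda$ and local time $NL_{t/n}$, where
\[
\lambda:=\theta n^{-\beta},\qquad N:=n^{1-H}.
\]
From now on, $X,B,L$ denote the rescaled processes, and $\cL_u=L_{nu}/N$ is the original local time. The symbols $\lesssim$, $O$ and $o$ are uniform for $\theta$ in a compact set, and $\|\cdot\|$ is the norm of $L^2(\Omega)$.

We extend $B$ to $\RR$, conditionally independently of $X$ given $B|_{[0,n]}$, and add its past to the filtration $(\cF_t)$. Then $B_t=\int(\mathsf k(t-v)-\mathsf k(-v))\vd W_v$ for an $(\cF_t)$-Brownian motion $W$, with $\mathsf k(t)=c\,t^{H-1/2}\ind{t>0}$. We write $\EE_s=\EE[\,\cdot\,|\cF_s]$, $\cH$ for the Gaussian space of $B$, and $\tau_t$ for the time shift. For a step function $g$ and a path $y$, we set $y(g):=\int g\vd y$ and $|g|_H:=\|g\|_{L^{1/H}}$.

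Let $\cG_I$ be generated by the increments of $B$ over the intervals lying outside an interval $I$. The variance of $B(g)$ is a multiple of the squared norm of $g$ in the homogeneous Sobolev space of order $1/2-H$, which embeds in $L^{1/H}$. Therefore
\begin{equation}\label{eq:lnd}
\Var(B(g)\,|\,\cG_I)\geq c|g\ind I|_H^2,\qquad Q_s(g):=\Var(B(g)\,|\,\cF_s)\geq c|g\ind{[s,\infty)}|_H^2 .
\end{equation}

We also use the \emph{mollified equation}, in which $L_t=\int_0^tp_\eps(X_s)\vd s$ with $0<\eps\leq1$. There we allow the parameter $\lambda(v)$ to take a different value $\lambda_i$ on each $[i,i+1)$.

Let $Y^u_t:=B_t+\lambda L_{t\wedge u}$ be the process whose drift is switched off at time $u$.

\begin{lemma}\label{lem:duhamel}
Fix $s\geq0$ and set $\varphi_u(g):=\EE_se^{\ii Y^u(g)}$ and $\alpha':=\min(\alpha,1)/2$. At times after $s$,
\begin{gather}
\varphi_u(g)=\varphi_s(g)+\ii\lambda\,\EE_s\int_s^ug(v)e^{\ii Y^v(g)}\vd L_v,\label{eq:duh}\\
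\EE_s\big[e^{\ii Y^v(g)}\vd L_v\big]=\frac1{2\pi}\int_\RR\varphi_v(g+\xi\ind{[0,v]})\vd\xi\vd v,\label{eq:palm}\\
\int_\RR\big(1+(t-s)^H|\xi|\big)^{\alpha'}|\EE_se^{\ii\xi X_t}|\vd\xi\lesssim(t-s)^{-H}.\label{eq:dens}
\end{gather}
This also holds for the mollified equation, uniformly in $\eps$, with a factor $e^{-\eps\xi^2/2}$ in \eqref{eq:palm}.
\end{lemma}

\begin{proof}
The map $v\mapsto Y^v(g)$ has differential $\lambda g(v)\vd L_v$, which gives \eqref{eq:duh}. Since $Y^v-B$ is $\cF_v$-measurable, $|\EE_ve^{\ii Y^v(g)}|=e^{-Q_v(g)/2}$. By \eqref{eq:lnd} and \eqref{eq:duh},
\[
D_g(v):=\int|\varphi_v(g+\xi\ind{[0,v]})|\vd\xi\leq C_{g,n}\Big((v-s)^{-H}+|\lambda|\,\EE_s\int_s^v(v-w)^{-2H}\vd L_w\Big),
\]
where $C_{0,n}$ does not depend on $n$. The right side is integrable in $v$. Fourier inversion gives \eqref{eq:palm} for $A^\eps=\int_0^\cdot p_\eps(X_v)\vd v$ in place of $L$, with the factor $e^{-\eps\xi^2/2}$. In particular $\EE_s[A_n^\eps-A_s^\eps]\leq C_n(1+\EE_sL_n)$. By Doob's inequality, $\EE(A^\eps_n)^2=2\EE\int\EE_s[A_n^\eps-A_s^\eps]\vd A^\eps_s$ is bounded in $\eps$. We may thus let $\eps\to0$, which proves \eqref{eq:palm}.

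It follows that $D_0(v)\lesssim(v-s)^{-H}+|\lambda|\int_s^v(v-w)^{-2H}D_0(w)\vd w$. As $|\lambda|n^\beta$ is bounded, the singular Gronwall lemma yields $D_0(v)\lesssim(v-s)^{-H}$. Repeating the first estimate with the weight gives \eqref{eq:dens}, because $2H+H\alpha'<1$.
\end{proof}

So $X_t$ has a H\"older continuous conditional density, bounded by $C(t-s)^{-H}$, and $\EE_s\vd L_v\lesssim(v-s)^{-H}\vd v$. Iterating the last bound, $\EE_s\exp(C(L_{s+K}-L_s))\lesssim1$ for fixed $C$ and $K$.

For $Z\in\cH$, the change of measure with density $e^{Z-\|Z\|^2/2}$ adds a deterministic continuous function to $B$. This changes only phases in the above proof. Hence, for $Z$ of bounded variance, $h,h'\geq0$ and $s<t$,
\begin{equation}\label{eq:apriori}
\EE\big[e^{|Z|}h(X_s)\big]\lesssim\frac{\|h\|_{L^1}}{s^H},\qquad
\EE\big[e^{|Z|}h(X_s)h'(X_t)\big]\lesssim\frac{\|h\|_{L^1}\|h'\|_{L^1}}{s^H(t-s)^H}.
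\end{equation}
By successive conditioning, the factor $\exp(C(L_{s+K}-L_s))$ may be included in the first bound. If $t-s\geq2K$, it may be included in the second, together with the same factor at $t$. By Fatou's lemma, \eqref{eq:apriori} also holds for integrals against $\mathrm dL_s$ and $\mathrm dL_t$ in place of $h(X_s)\vd s$ and $h'(X_t)\vd t$, with $Z$ depending continuously on the times.

\subsection{A series for the densities}

\begin{lemma}\label{lem:int}
Let $g_a=\sum_{j=1}^Ma_j\ind{I_j}$ for disjoint intervals of lengths $d_j\leq K$. Then
\[
\int_{\RR^M}e^{-Q(g_a)}\prod_j(1+|a_j|)\vd a\leq(CM^\beta)^M\prod_jd_j^{-2H}
\]
when $Q=c|\cdot|_H^2$. If $Q$ is a quadratic form with $Q\geq c|\cdot|^2_H$, then $M^\beta$ can be replaced by $M^{\beta/2}$.
\end{lemma}

\begin{proof}
Let $\hat a_j=a_jd_j^H$. H\"older's inequality gives $|g_a|_H^2\geq M^{-\beta}|\hat a|^2$, hence the first bound. In the quadratic case, $Q(g_a)\geq c\hat a_j^2$ for each $j$, so $\int e^{-Q}\vd\hat a\leq C^M$ by Hadamard's inequality. Under the normalized Gaussian measure, $|\hat a|^2$ is at most $CM^\beta$ times a $\chi^2_M$ variable. We conclude with $\prod(1+|\hat a_j|)\leq(1+|\hat a|/\sqrt M)^M$.
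\end{proof}

We use Lemma~\ref{lem:int} together with Dirichlet's formula. If an interval is cut at finitely many fixed points and at $k$ ordered points, called \emph{marks}, the integral of $\prod d_j^{-2H}$ over the marks is at most $C^{k+1}k^{-k\beta}$.

\begin{lemma}\label{lem:series}
The law of $(X,B)$ is unique, and its finite-dimensional distributions are the limits of the mollified ones. Let $I=[s,s+K]$ with $K$ an integer. Let $\cG=\cF_s$ or, for the mollified equation, $\cG=\cG_I$. Given $\cG$, the $K$ unit increments of $X$ in $I$ have the density
\begin{equation}\label{eq:series}
q(y)=\sum_{k\geq0}\int\!\mathrm dv\int\!\frac{\mathrm dg}{(2\pi)^{K+k}}\,e^{-\ii y^v(g)}\,\EE\big[e^{\ii B(g)}\big|\cG\big]\prod_{j=1}^k\ii\lambda(v_j)g(v_j+)\,e^{-\frac\eps2(g(v_j+)-g(v_j-))^2}.
\end{equation}
Here $\eps=0$ for the SFBM, and $v_1<\dots<v_k$ are marks in $I$. The function $g$ ranges over the step functions on $I$ which jump only at the marks and on $s+\ZZ$. The path $y^v$ starts from $X_s$, has unit increments $y$, and vanishes at the marks.
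\end{lemma}

\begin{proof}
Apply \eqref{eq:duh} and \eqref{eq:palm} alternately to $\varphi_{s+K}(g_0)$. Each step creates a mark $v$ to the left of the previous ones, adds $\xi\ind{[0,v]}$ to the test function, and multiplies by $\ii\lambda$ times the value of the test function at $v+$. In the remainder, condition on $\cF_v$ at the leftmost mark and use $Q_v(g_0+h)\geq Q_v(h)/2-Q_v(g_0)$. By Lemma~\ref{lem:int}, the $k$-th term and the $k$-th remainder are at most $C^kk^{-k\beta/2}(1+\EE_sL_n)$, with $C$ depending on $g_0$ and $K$. So $\varphi_{s+K}(g_0)$ is the sum of a series which involves only $B$ and $X_s$.

Nothing changes if a factor $e^{\ii B(g')}$ is included. Taking $s=0$ gives uniqueness, and dominated convergence gives the limit $\eps\to0$. For $\cG=\cG_I$, the mollified solution is a function of $B$, and we condition on $\cG_{[v,s+K]}$ instead of $\cF_v$.

Finally, let $g_0$ be constant on the unit intervals of $I$ and zero elsewhere. The change of variables from its values and the $\xi$'s to the values of $g$ has Jacobian one. By Lemma~\ref{lem:int} the series is absolutely integrable, and Fourier inversion gives \eqref{eq:series}.
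\end{proof}

\subsection{A law of large numbers}

\begin{notation}
For a functional $F$ of a path on $\RR$, let $\Pi[F]:=\int\EE F(x+B)\vd x$. The measure $\Pi$ is shift invariant. A function on $\RR^{K+1}$ is seen as a functional of the values at $0,\dots,K$. We set $\cE(F,F'):=\sum_{j\in\ZZ}\Pi[F\,\tau_jF']$.
\end{notation}

\begin{lemma}\label{lem:lln}
Let $Z$ be a finite vector of elements of $\cH$. Let $\phi$ be continuous, with $|\phi(x_0,\dots,x_K,z)|\leq C\exp(-|x_0|+C\sum_j|x_j-x_0|+C|z|)$. For $u\in[0,1]$,
\[
\EE\Big|\sum_{0\leq t\leq nu-K}\phi(X_t,\dots,X_{t+K},\tau_tZ)-\Pi[\phi]\,L_{nu}\Big|=o(N).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:apriori} we may assume $\phi\in C_c^\infty$. Replacing $X_{t+j}$ by $X_t+B_{t+j}-B_t$ costs $O(|\lambda|N)$. After enlarging $Z$, we may thus take $K=0$.

Fix an integer $R$ and let $V=B_0-\EE_{-R}B_0$ be the part of $B_0-B_{-R}$ independent of $\cF_{-R}$; explicitly, $V=\int_{-R}^0\mathsf k(-v)\vd W_v$, with $B$ anchored at time $-R$. Let $Z'$ be the projection of $Z$ on the Wiener integrals over $[-R,R]$ which are orthogonal to $V$. As $R\to\infty$, $V/\|V\|$ tends weakly to $0$, so $Z'\to Z$. For $t\geq R$, replace $\phi(X_t,\tau_tZ)$ by $\phi(Y_t^{t-R},\tau_tZ')$. By \eqref{eq:apriori}, this costs $O(\|Z-Z'\|N)+o(N)$.

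Let $\bar\phi(x)=\EE\phi(x,Z')$. The difference $\phi(Y_t^{t-R},\tau_tZ')-\bar\phi(Y_t^{t-R})$ is $\cF_{t+R}$-measurable and centered given $\cF_{t-R}$. Its sum over $t$ is therefore $O(\sqrt N)$ in $L^2$ for fixed $R$. Replacing $Y^{t-R}_t$ by $X_t$ again, we are left with $\sum_t\bar\phi(X_t)$.

Let $h_\eta=p_{\eta^2n^{2H}}$. If $\int h=0$, then \eqref{eq:dens} gives $|\EE_sh(X_t)|\lesssim(t-s)^{-H-H\alpha'}\int|h(x)||x|^{\alpha'}\vd x$. Expanding the squares,
\begin{equation}\label{eq:approxL}
\Big\|\sum_{t\leq nu}\big(\bar\phi-h_\eta{\textstyle\int}\bar\phi\big)(X_t)\Big\|^2\lesssim N^2(\eta^{\alpha'}+o(1)),\qquad
\Big\|L_{nu}-\int_0^{nu}h_\eta(X_t)\vd t\Big\|^2\lesssim N^2\eta^{\alpha'}.
\end{equation}
The sum and the integral of $h_\eta(X_t)$ differ by $O(\eta^{-2}n^{1-2H})=o(N)$ in $L^1$. Let $n\to\infty$, then $\eta\to0$, then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
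Uniqueness is in Lemma~\ref{lem:series}. The formula for $\Lambda_n$ is the expectation of \eqref{eq:series} for $I=[0,n]$, written in the original scale.

For positivity take $n=1$. By \eqref{eq:approxL}, $L_1$ converges in law to the local time of $B$ as $\theta\to0$. By scaling, $\PP_\theta(L_1=0)\leq\PP_\theta(L_t=0)=\PP_{\theta t^\beta}(L_1=0)$ for $t\leq1$. Hence $\PP_\theta(L_1=0)\leq\PP_0(L_1=0)$. Under $\PP_0$, the events $\{L_t>0\}$ increase with $t$ and have the same positive probability. They coincide with a scale invariant event, which has probability one since the scaling flow of the fBM is ergodic.
\end{proof}

\section{Asymptotic behavior of local statistics}\label{sec:local}

In this section $1/3<H<1/2$. We fix $\gamma$ with
\[
m\beta\leq\frac{1-H}2<\gamma<\min\big(H,(m+1)\beta\big),\qquad\delta:=\gamma-\frac{1-H}2>0 .
\]
For $f\in C_c^\infty(\RR^{K+1})$ we write $f_t:=f(X_t,\dots,X_{t+K})$ and $D_uf:=\sum_{j>u}\partial f/\partial x_j$.

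\subsection{Expansion near the barrier}

Given the past, the mean of a local statistic is almost a deterministic multiple of the density at $0$. The point of the next result is that the gain $R^{-\gamma}$ is better than $R^{-(1-H)/2}$, however small $\beta$ is.

\begin{proposition}\label{prop:exp}
Let $\varpi_{s,t}$ be the density at $0$ of $X_t$ given $\cF_s$. There is a function $c_f$, real analytic near $0$ and independent of $n$, such that for $n$ large and $R=t-s\geq1$,
\begin{equation}\label{eq:exp}
\|\EE_sf_t-c_f(\lambda)\varpi_{s,t}\|\lesssim R^{-H-\gamma}(R/t)^{H/2}.
\end{equation}
It satisfies $c_f(0)=\Pi[f]$ and
\begin{equation}\label{eq:cprime}
c_f'(0)=\int_{-\infty}^K\EE\,D_uf(B_0-B_u,\dots,B_K-B_u)\vd u .
\end{equation}
If $K=0$, then $c_f(\lambda)=\sum_{k=0}^mc_k\int f(x)(\lambda x^{\langle\alpha\rangle})^k\vd x$ for constants $c_k$, with $c_0=1$ and $c_1$ as in Section~\ref{sec:main}. In particular $c_{\kappa_0}(\lambda)=1$ and $c_{\kappa_1}(\lambda)=\lambda$.
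\end{proposition}

\begin{proof}
\emph{Step 1: reduction.} For a step function $g$ on $[t,t+K]$, let
\[
P(x,g):=\frac1{2\pi}\int e^{-\ii ax}\varphi_t(a\ind{[0,t]}+g)\vd a .
\]
Then $\EE_s[h(X_t)e^{\ii B(g)}]=\int h(x)P(x,g)\vd x$ and $P(0,0)=\varpi_{s,t}$. By \eqref{eq:series} on $[t,t+K]$,
\begin{equation}\label{eq:reduction}
\EE_sf_t=\sum_{l\geq0}\lambda^l\int\nu_l(\mathrm dx,\mathrm dg)\,P(x,g),
\end{equation}
where the complex measures $\nu_l$ are deterministic and carried by $|x|\leq C$. By Lemma~\ref{lem:int}, $\int e^{-c|g|_H^2}\vd|\nu_l|\leq C_c^{l+1}$ for every $c>0$. Since $\lambda\to0$, it suffices to find numbers $|c_k(x,g)|\lesssim e^{-c|g|_H^2}$ such that, for $|x|\leq C$,
\begin{equation}\label{eq:goal}
\Big\|P(x,g)-\sum_{k=0}^m\lambda^kc_k(x,g)P(0,0)\Big\|\lesssim e^{-c|g|_H^2}R^{-H-\gamma}(R/t)^{H/2}.
\end{equation}

\emph{Step 2: a recentered iteration.} Let $k\geq1$, $r\in(0,\infty)^k$, $r_0=0$ and $a\in\RR^k$. Consider a chain of \emph{levels} $0,\dots,k$, in which \emph{link} $j$ joins the levels $j$ and $j+1$. In a \emph{configuration}, each link is kept or cut. Link $j$ may be kept only if $r_j<r_{j+1}$, and it may be cut only if $j\leq m$. For $j\geq1$, set
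\[
I_j:=\begin{cases}[t-r_j,t-r_{j-1}]&\text{if link $j-1$ is kept,}\\ [t-r_j,t]&\text{if it is cut,}\end{cases}\qquad A_j:=a_jB(\ind{I_j}).
\]
Set $A_0:=B(g)-a_1x$ if link $0$ is kept, and $A_0:=B(g)$ otherwise. The cuts split the levels into blocks. The \emph{weight} of the configuration is the product over the blocks of $\EE\exp(\ii\sum_{j\in\text{block}}A_j)$, with $\EE$ replaced by $\EE_{t-r_k}$ for the block containing $k$. Let $\Psi_k(r,a)$ be the sum of the weights, each with the sign $(-1)^{\text{number of cuts}}$. Define
\begin{align*}
\sG_k(r_k)&:=\int\mathrm dr_1\cdots\mathrm dr_{k-1}\int\frac{\mathrm da}{(2\pi)^k}\,\Psi_k(r,a)\prod_{j\leq k}\ii a_j,\\
\sF_k&:=\int\mathrm dr_1\cdots\mathrm dr_{k-1}\int\frac{\mathrm da}{(2\pi)^k}\,\Psi_k(r,a)\,e^{\ii a_kX_s}\prod_{j<k}\ii a_j\qquad\text{with }r_k=R .
\end{align*}
Let $\sI_0:=P(x,g)$ and $\sI_k:=\EE_s\int_s^t\sG_k(t-v)\vd L_v$. Let $c_0(x,g):=\EE e^{\ii B(g)}$, $c_k(x,g):=\int_0^\infty\EE\sG_k(\rho)\vd\rho$ for $1\leq k\leq m$, and $c_k(x,g):=0$ for $k>m$. The integrals in $r$ converge absolutely by Steps 3 and 4. We claim that
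\begin{equation}\label{eq:rec}
\sI_k-c_k(x,g)P(0,0)=\sF_{k+1}+\lambda\sI_{k+1},\qquad k\geq0 .
\end{equation}
Indeed, $X_v=0$ on the support of $\mathrm dL_v$, so there $B_w-B_v=Y^v_w$ for $w\geq v$. We may thus apply \eqref{eq:palm} to $\sI_k$ for $k\geq1$, which creates the variable $a_{k+1}$; for $k=0$ this variable is already present. Then \eqref{eq:duh}, between $s$ and $t-r_k$, produces the configurations of $\sF_{k+1}+\lambda\sI_{k+1}$ in which link $k$ is kept. Applying \eqref{eq:duh} to $P(0,0)$ produces those in which it is cut.

\emph{Step 3: cancellations.} For $b\in\{H,2H\}$, set
\[
\omega_j^b(r,\rho):=\begin{cases}\rho^{-b}\min\big(1,\frac{1+r}\rho\big)^H+(\rho-r)^{-b}\ind{r<\rho<2(1+r)}&\text{if }j\leq m,\\ (\rho-r)^{-b}\ind{r<\rho}&\text{if }j>m.\end{cases}
\]
We show that the integrals in $a$ in $\sG_k$ and $\sF_k$ are bounded respectively by
\begin{equation}\label{eq:chain}
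Ve^{-c|g|_H^2}\prod_{j<k}\omega_j^{2H}(r_j,r_{j+1})\quad\text{and}\quad
\frac{Ve^{-c|g|_H^2}}{1+|X_s|/R^H}\,\omega^H_{k-1}(r_{k-1},R)\prod_{j<k-1}\omega_j^{2H}(r_j,r_{j+1}).
\end{equation}
Here $V$ stands for a sum of a bounded number of terms $Ce^{|Z|}$, with $Z\in\cH$ of variance at most one, not depending on $a$. The constants depend on $k$.

Call link $j$ \emph{loose} if $j\leq m$ and $r_{j+1}\geq2(1+r_j)$. Fix the states of the other links. Both states of a loose link are allowed, and the lengths $d_j=|I_j|$ depend on these states only up to a factor $2$. Take $d_j$ in the state where the loose links are kept, and put
\[
\hat a_j:=a_jd_j^H,\qquad\hat a_0:=|g|_H,\qquad\varrho_j:=1+r_j,\qquad\epsilon_j:=(\varrho_j/\varrho_{j+1})^H .
\]
Code the state of a loose link by $\sigma_j\in\{0,1\}$, with $1$ for kept. The weight is $e^{\Phi(\sigma)}$, where $\Phi$ is given by the Gaussian formula, and $\operatorname{Re}\Phi\leq-c|\hat a|^2$ by \eqref{eq:lnd}. Extend $\Phi$ multilinearly to the cube; the inequality persists. We claim that for every nonempty set $T$ of loose links,
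\begin{equation}\label{eq:deriv}
\Big|\Big(\prod_{j\in T}\partial_{\sigma_j}\Big)\Phi\Big|\leq V(1+|\hat a|^2)\prod_{j\in T}\epsilon_j ,
\end{equation}
where $V$ may here be taken linear in the $|Z|$'s.

We need two estimates. Let $h$ be supported in $[t-r_i,t+K]$, and let the links $i,\dots,j-1$ be kept, with $i<j$. Then
\begin{equation}\label{eq:cov}
|\Cov(B(h),B(\ind{I_j}))|\lesssim|h|_H\,d_j^H(\varrho_i/\varrho_j)^H .
\end{equation}
Indeed, the covariance is the integral of $h$ against a kernel bounded by $C\min(w^{2H-1},d_jw^{2H-2})$, where $w$ is the distance to $I_j$. The norm of this kernel in $L^{1/(1-H)}$ of the support of $h$ is $\lesssim\min(d_j,\varrho_i)^H$. This settles the cases $\varrho_j\leq8\varrho_i$ and $d_j\geq r_j/2$. In the remaining case $w\gtrsim\varrho_j$, and the norm is $\lesssim d_j\varrho_j^{2H-2}\varrho_i^{1-H}$, which is enough. Next, if the links $i,\dots,k-1$ are kept and $r_k\geq2$,
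\begin{equation}\label{eq:mean}
\|\EE_{t-r_k}B(h)\|\lesssim|h|_H(\varrho_i/\varrho_k)^H
\end{equation}
when $h=g$ and $i=0$, or when $h$ is a multiple of the indicator of an interval. Indeed, the representation of $B$ by $W$ bounds the left side by $C\|h\|_{L^1}(r_k-r_i)^{H-1}$, and $\|h\|_{L^1}\lesssim\varrho_i^{1-H}|h|_H$. This suffices if $i=0$ or $\varrho_k\geq8\varrho_i$. Otherwise we use $\|B(h)\|=|h|_H$.

Now $\Phi$ is a sum of terms of three kinds.
\begin{itemize}
\item The term $-\ii a_1x$ is present when link $0$ is kept. If this link is loose, it is $O(|\hat a_1|\epsilon_0)$.
\item The covariance of $A_i$ and $A_j$, $i\leq j$, is present when the links $i,\dots,j-1$ are kept.
\item The conditional mean of $A_i-\EE A_i$, and its covariance with that of $A_j$ for $j\geq i$, are present when the links $i,\dots,k-1$ are kept.
\end{itemize}
Estimates \eqref{eq:cov} and \eqref{eq:mean} give a factor $\epsilon_l\leq1$ for each of the listed links. The only other link on which such a term depends is link $i-1$. If that link is loose, switching it changes $A_i$ by $B(h)$ with $h=a_i\ind{[t-r_{i-1},t]}$, and $|h|_H\lesssim|\hat a_i|\epsilon_{i-1}$. The same estimates then give the additional factor $\epsilon_{i-1}$. Note that $\Var A_0$ does not depend on $\sigma$, and that $r_k\geq2$ whenever a term of the third kind does. This proves \eqref{eq:deriv}.

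The signed sum of $e^{\Phi}$ over the vertices of the cube is the integral of $(\prod_{j\text{ loose}}\partial_{\sigma_j})e^{\Phi}$ over the cube. By \eqref{eq:deriv}, it is at most $Ve^{-c|\hat a|^2}\prod_{j\text{ loose}}\epsilon_j$. Integration against $|a_j|\vd a_j$ gives $d_j^{-2H}$, and the first bound of \eqref{eq:chain} follows. For the second, $a_k$ gives $d_k^{-H}$. One integration by parts in $a_k$ gives the further factor $d_k^H/|X_s|\leq R^H/|X_s|$, since the above bounds hold for each coefficient of the polynomial $\Phi$.

\emph{Step 4: summation.} Let $w_1(\rho):=\omega_0^{2H}(0,\rho)$ and $w_{k+1}(\rho):=\int w_k(r)\omega_k^{2H}(r,\rho)\vd r$. By induction,
\[
w_k(\rho)\lesssim\rho^{k\beta-1-\gamma}\ \text{ for }\rho\geq1,\qquad w_k(\rho)\lesssim\rho^{\max(1,k-m)\beta-1}\ \text{ for }\rho\leq1 .
\]
For $k\leq m$, the induction uses $-H<k\beta-\gamma<0$, which gives $\int w_k(r)\min(1,\frac{1+r}\rho)^H\vd r\lesssim(1+\rho)^{k\beta-\gamma}$. For $k>m$, it uses $k\beta>\gamma$. The same computation gives $\int w_k(r)\omega_k^H(r,R)\vd r\lesssim R^{k\beta-\gamma-H}$. By \eqref{eq:apriori}, $\|V/(1+|X_s|/R^H)\|\lesssim(R/t)^{H/2}$. Hence, for all $k\geq0$,
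\[
\|\sF_{k+1}\|\lesssim e^{-c|g|_H^2}R^{k\beta-\gamma-H}(R/t)^{H/2}.
\]
If $(k-m)\beta\geq1+\gamma$, then $w_k\lesssim R^{k\beta-1-\gamma}$ on $(0,R]$. The two-point bound in \eqref{eq:apriori}, applied to $\mathrm dL$, then gives the same estimate for $\|\sI_k\|$. Iterating \eqref{eq:rec} up to such a $k$ proves \eqref{eq:goal}, because $|\lambda|R^\beta\lesssim1$.

\emph{Step 5: the coefficients.} The function $c_f$ is obtained by replacing $P(x,g)$ with $\sum_k\lambda^kc_k(x,g)$ in \eqref{eq:reduction}. It does not depend on $t$ by stationarity, and it is real by the symmetry $(a,g)\mapsto(-a,-g)$. Its constant term is $\Pi[f]$. In the linear term, $\int c_0\vd\nu_1$ is the part $u>0$ of \eqref{eq:cprime} and $\int c_1\vd\nu_0$ is the part $u<0$; the cut configuration contributes nothing, being odd in $a_1$.

When $K=0$ we have $g=0$. The substitution $r\mapsto|x|^{1/H}r$, $a\mapsto a/x$ gives $c_k(x,0)=c_k(1,0)(x^{\langle\alpha\rangle})^k$. Finally,
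\begin{equation}\label{eq:c1}
c_1(x,0)=-\int_0^\infty p'_{r^{2H}}(x)\vd r=c_1x^{\langle\alpha\rangle}.\qedhere
\end{equation}
\end{proof}

\subsection{A central limit theorem}

Let $\Pi[f]=0$, so that $c_f(\lambda)=O(\lambda)$. The series $\cE(f,f)$ converges absolutely by Lemma~\ref{lem:finite} below. Set
\[
U_n(\lambda):=\sum_{t=0}^{n-K}f_t-c_f(\lambda)\sum_{t=0}^n\kappa_0(X_t).
\]

\begin{proposition}\label{prop:clt}
When $\lambda$ is the true parameter, $\EE U_n=o(\sqrt N)$ and $\EE U_n^2=\cE(f,f)\,\EE L_n+o(N)$. For fixed $\theta$, $U_n/\sqrt N$ converges stably to $\sqrt{\cE(f,f)\cL_1}\,G$. Moreover
\begin{equation}\label{eq:tail}
\PP(|U_n|>y\sqrt N)\lesssim y^{-2-\delta/2}\quad\text{for }1\leq y\leq n .
\end{equation}
\end{proposition}

\begin{proof}
Up to a bounded term, $U_n=\sum_t\bar f_t$ with $\bar f_t:=f_t-c_f(\lambda)\kappa_0(X_t)$. In this proof, $\EE_s$ means $\EE_0$ when $s<0$. By Proposition~\ref{prop:exp},
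\begin{equation}\label{eq:mix}
\|\EE_{t-R}\bar f_t\|^2\lesssim R^{-H-2\gamma}t^{-H},\qquad1\leq R\leq t .
\end{equation}
The variables $\EE_{t-R}\bar f_t-\EE_{t-2R}\bar f_t$ are orthogonal for times at distance at least $R$. The squared norm of their sum is thus $\lesssim R^{1-H-2\gamma}N=R^{-2\delta}N$. Also $\sum_t\|\EE_0\bar f_t\|\lesssim n^{-\delta}\sqrt N$, which bounds $\EE U_n$. Summing over dyadic scales,
\begin{equation}\label{eq:trunc}
\|U_n-U_n^R\|\lesssim(R^{-\delta}+n^{-\delta})\sqrt N,\qquad U^R_n:=\sum_t(\bar f_t-\EE_{t-R}\bar f_t).
\end{equation}

\emph{Tail.} The variable $U_n^R$ is a sum of $R+K$ martingales. By \eqref{eq:apriori}, $\|\sum_t\bar f_t^2\|\lesssim N$. The same holds for $\sum_t\EE_{t-R}\bar f_t^2$ by the dual form of Doob's inequality. Burkholder's inequality then gives $\EE(U_n^R)^4\lesssim R^4N^2$. Taking $R=\lceil y^{1/4}\rceil$ yields \eqref{eq:tail}.

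\emph{Variance.} The terms $t$ and $t+j$ of $U_n^R$ are orthogonal if $j\geq R+K$. Otherwise their covariance is $\EE[\bar f_t\bar f_{t+j}]-\EE[\EE_{t+j-R}\bar f_t\,\EE_{t+j-R}\bar f_{t+j}]$. By \eqref{eq:mix}, the second parts add up to $O(R^{-2\delta}N)+o(N)$. Lemma~\ref{lem:lln} applies to the first parts. With \eqref{eq:trunc}, this gives the asymptotics of $\EE U_n^2$.

\emph{Limit law.} Fix $R$ and discard the terms $t<R$. In $U_n^R$, replace $\bar f_t$ by $f(Y_t^{t-R},\dots,Y^{t-R}_{t+K})$. Each difference has squared norm $O(\lambda^2t^{-H})$, so by orthogonality the total error is $o(\sqrt N)$. By the Clark--Ocone formula, the new sum is
\[
\sum_t\int_{t-R}^{t+K}h_{t,v}\vd W_v,\qquad h_{t,v}:=\sum_{j=0}^K\mathsf k(t+j-v)\,\EE_v\Big[\frac{\partial f}{\partial x_j}(Y_t^{t-R},\dots,Y^{t-R}_{t+K})\Big].
\]
Each conditional expectation is a continuous function of $X_{t-R}$ and of a finite Gaussian vector, with a bound as in Lemma~\ref{lem:lln}. By that lemma and dominated convergence, the bracket of this martingale at time $nu$, divided by $N$, tends to $\sigma_R^2\cL_u$ in $L^1$ for a constant $\sigma_R$. Its bracket with $W$, divided by $\sqrt{nN}$, is $O(\sqrt{N/n})$ in $L^1$. It is orthogonal to every martingale orthogonal to $W$. Under these three conditions, \cite[Theorem~IX.7.3]{JS} gives the stable convergence of $U_n^R/\sqrt N$ to $\sigma_R\sqrt{\cL_1}G$. The variance computation shows that $\sigma_R^2\to\cE(f,f)$, and \eqref{eq:trunc} concludes.
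\end{proof}

\section{Asymptotic behavior of the score}\label{sec:score}

We identify $h\in\cH$ with the Cameron--Martin function $h(u)=\Cov(h,B_u)$. Then $|h(u)-h(w)|\leq\|h\||u-w|^H$ and
\begin{equation}\label{eq:CM}
\Cov(h,h')=c\iint\frac{(h(u)-h(w))(h'(u)-h'(w))}{|u-w|^{2+2H}}\vd u\vd w .
\end{equation}
The variable $h$ is independent of $\cG_I$ if and only if the function $h$ is constant on each side of $I$. Let $I,I'$ have bounded lengths and be at distance $D\geq1$. If $h$ and $h'$ are independent of $\cG_I$ and $\cG_{I'}$ respectively, \eqref{eq:CM} gives
\begin{equation}\label{eq:angle}
|\Cov(h,h')|\lesssim D^{-2H}\|h\|\|h'\| .
\end{equation}
One gains a factor $D^{-1}$ for each of $h,h'$ which takes the same value on both sides of its interval.

\begin{notation}
For $0\leq\ell\leq\infty$, let $\cH_\ell$ be the closed span of the $B_{j+1}-B_j$, $j\in\ZZ$, and of the increments outside $[-\ell,\ell+1]$. Let $b^\ell_u$ be the projection of $B_u$ on $\cH_\ell$, and $v^\ell_u:=\|B_u-b_u^\ell\|^2$. Let $\zeta_\ell\in\cH_\ell$ have covariance $1$ with $B_1-B_0$ and $0$ with the other generators, and let $\iota^\ell_u:=\Cov(\zeta_\ell,B_u)$. We define a functional of the path $x+B$ by
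\begin{equation}\label{eq:S}
S_\ell:=\int_0^1\Big(\zeta_\ell\,p_{v^\ell_u}(x+b^\ell_u)-\iota^\ell_u\,p'_{v^\ell_u}(x+b^\ell_u)\Big)\vd u .
\end{equation}
\end{notation}

For $\ell=\infty$ we recover $b_u,v_u,\zeta,\iota_u$. The variable $\zeta_\ell$ is the projection of $\zeta_0$ on $\cH_\ell$. By \eqref{eq:lnd}, $v_u^\ell\gtrsim(u(1-u))^{2H}$.

Let $\dens_\lambda$ be the density of $(X_1,\dots,X_n)$. Up to a negligible error, the score is the conditional expectation of the following variable $T_n$ given the data.

\begin{proposition}\label{prop:score}
Let $1/3\leq H<1/2$ and $\ell<\infty$. For $n$ large there is a random variable $T_n$, depending on $\lambda$, such that for every bounded function $F$ of the observations,
\begin{equation}\label{eq:score}
\Big|\int F\,\partial_\lambda\dens_\lambda-\EE[FT_n]\Big|\lesssim e^{-n^{\beta/3}}\sup|F| .
\end{equation}
It satisfies $\|T_n\|\lesssim n^\beta r_n$. If $H>1/3$, then $\EE T_n^2=\cE(S_\ell,S_\ell)\,\EE L_n+o(N)$.
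\end{proposition}

\begin{proof}
We first work with the mollified equation and write $\partial_\lambda=\sum_{i=0}^{n-1}\partial_{\lambda_i}$. All bounds are uniform in $\eps$.

\emph{Step 1: one window.} Let $I=[s,s+K]=[i-\ell,i+\ell+1]$. For the $2\ell$ indices for which this interval leaves $[0,n]$, take $I=[i,i+1]$. Let $\mu(v):=\EE[B_v-B_s|\cG_I]$ and $Q(g):=\Var(B(g)|\cG_I)$. Let $q$ be the density \eqref{eq:series} given $\cG_I$, and $z$ the vector $y$ minus the unit increments of $\mu$. The term $k=0$ is a Gaussian density $q_0$ in $z$, with a fixed nondegenerate covariance $\Sigma$. Let $q_k$ be the $k$-th term, with the factors $\lambda(v_j)$ replaced by arbitrary numbers of modulus at most one.

The integrand of $q_k$ contains $\exp(-\ii(y^v-\mu)(g)-Q(g)/2)$. After the shift of contour $g\mapsto g-\ii h$, the modulus of this factor is
\[
\exp\big(-(y^v-\mu)(h)+Q(h)/2-Q(g)/2\big).
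\]
We use three choices of $h$. The first two are constant on unit intervals, with values $z/|z|$ and $\Sigma^{-1}z$. The third, for $k\geq1$, is the second minus $\sgn(X_s)\ind{[s,v_1]}$. Lemma~\ref{lem:int} gives
\begin{equation}\label{eq:qk}
\begin{gathered}
|q_k|\leq C^{k+1}e^{-|z|},\qquad|q_k|\leq C^{k+1}(1+|z|)^kq_0,\\
|q_k|\leq C^{k+1}(1+|z|)^kq_0\,e^{-|X_s|+C|z|}\int e^{|\mu(v)|}\pi_k(\mathrm dv),
\end{gathered}
\end{equation}
for deterministic probability measures $\pi_k$ on $I$.

Call a function $\psi$ a \emph{unit direction} if $|\psi(g)|\leq Q(g)^{1/2}$ for all $g$ on $I$. Differentiating in $\mu$ along $\psi$, with $y$ fixed, multiplies the shifted integrand by $O(Q(g)^{1/2}+1+|z|)$. So this derivative satisfies the last two bounds of \eqref{eq:qk} with one more factor $1+|z|$.

Let $\chi$ be smooth, equal to $1$ on the unit ball and compactly supported. On the support of $\chi(z/n^{\beta/2})$, $|\lambda|(1+|z|)$ tends to $0$, so $q\geq q_0/2$. Define
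\[
s_i:=\chi(z/n^{\beta/2})\,\partial_{\lambda_i}q/q,\qquad T_n:=\sum_is_i,
\]
where $y$ is now the vector of increments of $X$ in $I$. Then $|s_i|\lesssim n^{\beta/2}$. Moreover $s_i$ and its derivatives along unit directions are bounded by
\begin{equation}\label{eq:wi}
e^{-|X_s|}V_i,\qquad V_i:=Ce^{C|z|}\int e^{|\mu(v)|}\pi(\mathrm dv),
\end{equation}
for a deterministic probability measure $\pi$. The vector $z$ is a Gaussian vector plus $\lambda$ times increments of $L$. By \eqref{eq:apriori}, $\|s_i\|^2\lesssim(1+i)^{-H}$. In particular the $2\ell$ boundary indices are negligible.

The observations are a function of $y$ and of $\cG_I$-measurable variables, and neither this function nor these variables depend on $\lambda_i$. So $\partial_{\lambda_i}\EE F=\EE\int F\,\partial_{\lambda_i}q\vd y$. By the first bound of \eqref{eq:qk}, $\int|1-\chi||\partial_{\lambda_i}q|\vd y\lesssim\exp(-n^{\beta/2}/2)$. This gives \eqref{eq:score} for the mollified equation and $F\in C_c^\infty$. As $\int\partial_{\lambda_i}q=0$, it also gives $|\EE[s_i|\cG_I]|\lesssim\exp(-n^{\beta/2}/2)$.

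\emph{Step 2: two windows.} Let $j\geq i+2K$, with window $I'$. The path $X$ up to the left end of $I'$ is $\cG_{I'}$-measurable. Given $\cG_{I'}$, the variable $s_i$ is therefore random only through $\mu$. Shift $B$ by a unit vector $h'\in\cH$ independent of $\cG_{I'}$. For $g$ on $I$, this leaves $B(g)$ unchanged, so it changes $\mu(g)$ by $-\Cov(B(g)-\mu(g),h')$. By \eqref{eq:angle}, this is $O((j-i)^{-2H}Q(g)^{1/2})$. The Gaussian Poincar\'e inequality and \eqref{eq:wi} give
\[
\Var(s_i|\cG_{I'})\lesssim(j-i)^{-4H}e^{-2|X_{i-\ell}|}\,\EE[V_i^2|\cG_{I'}] .
\]
Since $\EE[s_j|\cG_{I'}]$ is exponentially small, the conditional Cauchy--Schwarz inequality and \eqref{eq:apriori} yield
\begin{equation}\label{eq:sisj}
|\EE s_is_j|\lesssim(j-i)^{-2H}\,\EE\big[e^{-|X_{i-\ell}|-|X_{j-\ell}|}(V_i^2+V_j^2)\big]+n^{-2}\lesssim(1+i)^{-H}(j-i)^{-3H}.
\end{equation}
Hence $\EE T_n^2\lesssim N$ if $H>1/3$, and $\EE T_n^2\lesssim N\log n$ if $H=1/3$. In both cases this is $n^{2\beta}r_n^2$.

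\emph{Step 3: the limit $\eps\to0$.} Fix $n$. By dominated convergence in \eqref{eq:series}, $\partial_\lambda\dens_\lambda$ and $s_i$ converge uniformly in their arguments. The limit of $s_i$ is bounded, continuous in the observations and measurable in $B$. The pair formed by the observations and $B$ converges in law by Lemma~\ref{lem:series}, and the law of $B$ is fixed. So \eqref{eq:score} and the moment bounds pass to the limit. Then \eqref{eq:score} extends to bounded measurable $F$.

\emph{Step 4: the second moment.} Let $\eps=0$ and $H>1/3$. Let $s_i^0$ be the value of $\partial_{\lambda_i}q/q$ at $\lambda=0$. By \eqref{eq:qk}, $|s_i-s_i^0|\lesssim n^{-\beta/2}e^{-|X_s|}V_i$, after increasing $C$ in $V_i$.

Consider the term of \eqref{eq:series} with a single mark $i+u$, $0<u<1$. Without the factor $\ii\lambda g(i+u+)$, it is a joint Gaussian density, equal to $q_0\,p_{v_u^\ell}(X_i+\tau_ib_u^\ell)$, where $y$ replaces the unit increments of $B$ in $I$. The factor $\ii g(i+u+)$ acts as minus the derivative in the increment over $[i,i+1]$. Thus $s_i^0$ is \eqref{eq:S}, shifted to time $i$, with $x=X_i$ and with the same replacement.

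For fixed $u$, the integrand is of the type treated in Lemma~\ref{lem:lln}, with a constant $O((u(1-u))^{-2H})$, which is integrable. So $\sum_i\EE s_is_{i+j}=\Pi[S_\ell\,\tau_jS_\ell]\,\EE L_n+o(N)$ for each $j$. By \eqref{eq:sisj}, we may sum over $j$.
\end{proof}

\section{The limiting information}\label{sec:info}

This section concerns only the fBM, with $1/3<H<1/2$. We show that revealing the noise outside large windows adds almost no information, and that local statistics capture almost all of it.

For a function $f$ on $\RR^{K+1}$, let $Z$ be the vector of unit increments of $B$ on $[0,K]$, and set
\[
[f]^2:=\Pi[f^2]+\EE\Big(\int|f(x+B)|\,(1+x^2+|Z|^2)\vd x\Big)^2 .
\]

\begin{lemma}\label{lem:finite}
If $\Pi[f]=\Pi[f']=0$, then, with constants depending on $K$,
\[
|\Pi[f\,\tau_jf']|\lesssim(1+|j|)^{-3H}[f][f'],\qquad|\Pi[f\,\tau_jS_\infty]|\lesssim(1+|j|)^{-3H}[f].
\]
If in addition $f\in C_c^\infty$, then $c_f'(0)=\cE(S_\infty,f)$.
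\end{lemma}

\begin{proof}
For bounded $j$, use the Cauchy--Schwarz inequality in $L^2(\Pi)$. This applies to $S_\ell$ for all $\ell\leq\infty$, since the integrand of \eqref{eq:S} has norm $O((u(1-u))^{-3H/2})$.

Let $j$ be large and $Z'=\tau_jZ$. Given $(Z,Z')$, $B_j$ is Gaussian with variance $j^{2H}+O(1)$ and mean $O(|Z|+|Z'|)$. Its conditional density at $x'-x$ is
\[
(2\pi)^{-1/2}j^{-H}+O\big(j^{-3H}(1+x^2+x'^2+|Z|^2+|Z'|^2)\big).
\]
The error term contributes $O(j^{-3H}[f][f'])$. The main term is multiplied by the covariance of $\int f\vd x$ and $\int f'\vd x'$, which are centered functions of $Z$ and $Z'$. By Gebelein's inequality this covariance is $O(j^{2H-2}[f][f'])$. This proves the first bound.

Let $f\in C_c^\infty$. We have $\Cov(\zeta,B_l)=\ind{l\geq1}$, and $p_{v_u}(x+b_u)$ is the conditional density of $x+B_u$ at $0$ given the values on $\ZZ$. Gaussian integration by parts thus gives
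\[
\Pi[f\,\tau_jS_\infty]=\int_j^{j+1}\EE\,D_uf(B_0-B_u,\dots,B_K-B_u)\vd u .
\]
Summing over $j$ gives \eqref{eq:cprime}. The integrand vanishes for $u>K$. For $u<0$ it equals $-\EE\int f(x+B)\,\phi_u'(x)\vd x$, where $\phi_u$ is the density of $B_0-B_u$ given $Z$. For $|u|$ large, $|\phi'_u(x)|\lesssim|u|^{-3H}(|x|+|Z|)$. The second bound follows, and it extends to all $f$ by density.
\end{proof}

\begin{lemma}\label{lem:J}
The series \eqref{eq:J} converges, $J=\cE(S_\infty,S_\infty)$, and $\cE(S_\ell,S_\ell)\to J$ as $\ell\to\infty$. For every $\eta>0$ there are $K$ and $f\in C_c^\infty(\RR^{K+1})$ with $\Pi[f]=0$, $|c_f'(0)-J|\leq\eta$ and $|\cE(f,f)-J|\leq\eta$.
\end{lemma}

\begin{proof}
\emph{Step 1: a covariance formula.} Consider two functionals $F=\zeta p_v(x+b)-\iota p_v'(x+b)$ and $F'=\zeta'p_{v'}(x+b')-\iota'p'_{v'}(x+b')$, with arbitrary $\zeta,\zeta',b,b'\in\cH$. Let $Y=B_j+\tau_jb'-b$ and $V=\Var Y+v+v'$. Integrating in $x$, and then by parts,
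\begin{equation}\label{eq:covF}
\Pi[F\,\tau_jF']=\frac1{\sqrt{2\pi V}}\Big(\Cov(\zeta,\tau_j\zeta')-\frac{(\Cov(\zeta,Y)+\iota)(\Cov(\tau_j\zeta',Y)-\iota')}V\Big).
\end{equation}
For $S_\infty$, this gives the terms of \eqref{eq:J}. When all the parameters are bounded and $|j|$ is large, \eqref{eq:covF} is at most a constant times
\begin{equation}\label{eq:tailF}
|j|^{-H}|\Cov(\zeta,\tau_j\zeta')|+|j|^{-3H}(1+|\Cov(\zeta,B_j)|)(1+|\Cov(\zeta',B_{-j})|).
\end{equation}
Below we approximate $S_\infty$ by functionals of the form \eqref{eq:S} whose parameters converge. They converge in $L^2(\Pi)$ by dominated convergence. To pass to the limit in $\cE$, it remains to check that the tails of the series \eqref{eq:tailF} are uniformly small.

\emph{Step 2: large windows.} The space $\cH_\infty^\perp$ consists of the functions which vanish on $\ZZ$, and $\cH_\ell^\perp$ of those which also vanish outside $[-\ell,\ell+1]$. For $h\in\cH^\perp_\infty$, let $h_l=h\ind{[l,l+1]}$. The fractional Hardy inequality \cite{Dyda}
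\[
\int_0^1\frac{h(u)^2\vd u}{(u(1-u))^{1+2H}}\lesssim\iint_{[0,1]^2}\frac{(h(u)-h(w))^2}{|u-w|^{2+2H}}\vd u\vd w
\]
gives $\sum_l\|h_l\|^2\lesssim\|h\|^2$. By \eqref{eq:angle}, the pieces $l$ and $l'$ have correlation $O((1+|l-l'|)^{-2-2H})$. So $h=\sum_lh_l$ in $\cH$. It follows that $\bigcap_\ell\cH_\ell=\cH_\infty$, and the parameters of $S_\ell$ converge to those of $S_\infty$.

Write $\zeta_0-\zeta_\ell=\sum_{|l|\leq\ell}h_l$; this is the projection of $\zeta_0$ on $\cH_\ell^\perp$. The vector $(h_l)$ solves the normal equations $Ah=\rho$. The Gram operator $A$ is bounded below uniformly in $\ell$, and $\|\rho_l\|\lesssim(1+|l|)^{-1-2H}$ by \eqref{eq:angle}. Conjugating $A$ by the weight $w+|l|$ changes it by $O(1/w)$ in operator norm. For $w$ large, we get
\[
\sum_l(1+|l|)^2\|h_l\|^2\lesssim\sum_l(1+|l|)^{-4H}<\infty .
\]
So $\sum_l\|h_l\|$ is bounded in $\ell$. By \eqref{eq:angle} again, $|\Cov(\zeta_\ell,\tau_j\zeta_\ell)|\lesssim|j|^{-2H}+d_j^\ell$ with $\sup_\ell\sum_jd_j^\ell<\infty$. Also $\Cov(\zeta_\ell,B_j)=\ind{j\geq1}$. As $3H>1$, the tails of \eqref{eq:tailF} are uniformly small. This proves the first sentence of the lemma.

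\emph{Step 3: local statistics.} The spectral density is $\mathsf s(\xi)=c(1-\cos\xi)\sum_k|\xi+2\pi k|^{-1-2H}$. On $[-\pi,\pi]$, it satisfies $\mathsf s\asymp|\xi|^\beta$ and $|\mathsf s'|\lesssim|\xi|^{\beta-1}$. The variable $\zeta_\infty$ is the filter of the unit increments with symbol $1/\mathsf s$. Cut this symbol off smoothly for $|\xi|\leq1/M$ and approximate the result in $C^1$. We get even trigonometric polynomials $A_M\to1/\mathsf s$ with $|A_M|\lesssim|\xi|^{-\beta}$ and $|A_M'|\lesssim|\xi|^{-\beta-1}$, uniformly in $M$. Let $\zeta^M$ be the filter with symbol $A_M$.

The functions $A_M$ and $A_M^2\mathsf s$ obey the same two bounds, so their Fourier coefficients are $O(|j|^{\beta-1})=O(|j|^{-2H})$. These coefficients are $\Cov(\zeta_\infty,\tau_j\zeta^M)$ and $\Cov(\zeta^M,\tau_j\zeta^M)$. Since $A_M\mathsf s$ is bounded, $\Cov(\zeta^M,B_j)=O(\log(2+|j|))$.

Define $f^M$ by \eqref{eq:S} with $\ell=\infty$, replacing $\zeta_\infty$ by $\zeta^M$ and $b_u$ by its projection on the unit increments in $[-M,M]$. By Step 1, $\cE(S_\infty,f^M)\to J$ and $\cE(f^M,f^M)\to J$. After a time shift, $f^M$ is a function on some $\RR^{K+1}$, with $\Pi[f^M]=0$ and $[f^M]<\infty$. Approximate it for $[\cdot]$ by functions of $C_c^\infty$ with zero integral, and apply Lemma~\ref{lem:finite}.
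\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:kernel}}

Lemma~\ref{lem:lln} gives $\hat L_n\to\cL_1$. For $f=\kappa_1$ we have $c_f(\lambda)=\lambda$, so that $r_n(\hat\theta_n-\theta)=U_n(\lambda)/(\sqrt N\hat L_n)$. Proposition~\ref{prop:clt} applies, and $\cE(\kappa_1,\kappa_1)=\sigma^2$.\qed

\subsection{Proof of Theorem~\ref{thm:mle}}

The parameter $\theta+u/r_n$ corresponds to $\lambda_u=\lambda+u/\sqrt N$. We write $\dens^u,\PP^u,\EE^u$ for the associated objects, and $Z_n(u):=\dens^u/\dens^0$.

\emph{Step 1: the score is close to a local statistic.} Fix $M$, $\ell$, and $f\in C_c^\infty$ with $\Pi[f]=0$. The statistic $\Delta^f(u):=U_n(\lambda_u)/\sqrt N$ has derivative $-c_f'(\lambda_u)\hat L_n$ in $u$. By \eqref{eq:score},
\[
\Big[\EE^u\Delta^f(u)\Big]_{u=-M}^{u=M}=\int_{-M}^M\EE^u\Big[\Delta^f(u)\frac{T_n}{\sqrt N}-c_f'(\lambda_u)\hat L_n\Big]\vd u+o(1).
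\]
The left side tends to $0$ by Proposition~\ref{prop:clt}. This identifies the cross term in the next formula, and Propositions~\ref{prop:clt} and~\ref{prop:score} give the two squares:
\begin{equation}\label{eq:close}
\int_{-M}^M\EE^u\Big(\frac{T_n}{\sqrt N}-\Delta^f(u)\Big)^2\vd u=\big(\cE(S_\ell,S_\ell)-2c_f'(0)+\cE(f,f)\big)\int_{-M}^M\EE^u\cL_1\vd u+o(1).
\end{equation}
Take $\theta=0$ and $f=a\kappa_1$, and let $\ell\to\infty$. We get $J-2a+a^2\sigma^2\geq0$ for all $a$, so $J>0$.

Return to a general $\theta$. Given $\eta\in(0,1)$, take $f$ as in Lemma~\ref{lem:J} and $\ell$ large. Then \eqref{eq:score} and \eqref{eq:close} give
\begin{equation}\label{eq:L1}
\limsup_{n\to\infty}\int_{-M}^M\big\|\partial_u\dens^u-\Delta^f(u)\dens^u\big\|_{L^1(\RR^n)}\vd u\leq C_M\sqrt\eta .
\end{equation}

\emph{Step 2: LAMN.} Let
\[
\Gamma(u):=\int_0^u\Delta^f(w)\vd w=u\Delta^f(0)-\frac{u^2}2(c_f'(0)+o(1))\hat L_n ,
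\]
and let $A=\{|\Delta^f(0)|+|\hat L_n|\leq M'\}$. For $n$ large, $|\Gamma(u)|\leq C_{M,M'}$ on $A$ when $|u|\leq M$, with a constant independent of $\eta$. Since $\partial_u(e^{-\Gamma(u)}\dens^u)=e^{-\Gamma(u)}(\partial_u\dens^u-\Delta^f(u)\dens^u)$, \eqref{eq:L1} gives
\[
\limsup_{n\to\infty}\EE^0\Big[\ind A\sup_{|u|\leq M}\big|e^{-\Gamma(u)}Z_n(u)-1\big|\Big]\leq C_{M,M'}\sqrt\eta .
\]
By Proposition~\ref{prop:clt}, $\limsup_n\PP^0(A^c)\leq C/M'$, uniformly in $\eta$.

Define $\Delta_n:=\log Z_n(1)+J\hat L_n/2$, with $\Delta_n:=0$ if $Z_n(1)=0$. Letting $n\to\infty$, then $\eta\to0$, then $M'\to\infty$, we see that $\Delta_n-\Delta^f(0)$ tends to $0$ in probability in this iterated limit, and that the expansion in (i) holds. As $\Delta^f(0)$ converges stably to $\sqrt{\cE(f,f)\cL_1}G$ and $|\cE(f,f)-J|\leq\eta$, $\Delta_n$ converges stably to $\sqrt{J\cL_1}G$.

\emph{Step 3: the MLE.} The quadratic function in (i) has its maximum at $\Delta_n/(J\hat L_n)$, and $\cL_1>0$. It is therefore enough to prove that $r_n(\theta_n-\theta)$ is tight.

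Take $f=\kappa_1$, so that $\Delta^f(u)=\Delta^f(0)-u\hat L_n$. The event $A=\{|\Delta^f(0)|\leq M',\ \hat L_n\geq1/M'\}$ has $\PP^0$-probability close to one for $M'$ and $n$ large. On $A$, $|\Delta^f(u)|\geq|u|/(2M')$ when $|u|\geq2M'^2$. By \eqref{eq:tail}, $\PP^u(A)\leq C_{M'}|u|^{-2-\delta/2}$ for all such $u$ with $\theta+u/r_n$ in the parameter interval. By \eqref{eq:score}, $\int_A|\partial_u\dens^u|\lesssim\PP^u(A)^{1/2}+e^{-n^{\beta/3}}$. With $u$ restricted to the parameter interval and $M\geq2M'^2$, we get
\[
\PP^0\Big(A\cap\Big\{\sup_{u\geq M}Z_n(u)\geq1\Big\}\Big)\leq\PP^M(A)+\int_{u\geq M}\int_A|\partial_u\dens^u|\vd u\leq C_{M'}M^{-\delta/4}+o(1).
\]
The same holds for $u\leq-M$. Since $Z_n\geq1$ at the MLE, tightness follows.\qed

\subsection{Proof of Theorem~\ref{thm:threshold}}

\subsubsection{Item (i): Case $H<1/3$}

Take $n=1$ and consider the mollified equation. By Girsanov's theorem for bounded drifts \cite{NO}, the relative entropy of the law for $\theta$ with respect to the law for $\theta'$ is $\frac12(\theta-\theta')^2$ times the mean squared Cameron--Martin norm of $L$ on $[0,1]$. Extend $L$ by constants and use \eqref{eq:CM} and \eqref{eq:apriori}. This mean is at most
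\[
C\,\EE\iint|u-w|^{-2H}\vd L_u\vd L_w\lesssim\iint_{0<u<w<1}u^{-H}(w-u)^{-3H}\vd u\vd w<\infty ,
\]
uniformly in $\eps$. By Lemma~\ref{lem:series} and lower semicontinuity, the entropy of $\PP_\theta$ with respect to $\PP_{\theta'}$ is finite for all $\theta,\theta'$. So the laws are equivalent.

\subsubsection{Item (ii): Case $H\geq1/3$}

By Proposition~\ref{prop:score}, $\|\partial_\lambda\dens_\lambda\|_{L^1}\lesssim n^\beta r_n$. The total variation distance between the laws of the observations under $\theta$ and $\theta+2c/r_n$ is thus at most $1/2$ for $c$ small. This gives the lower bound. Mutual singularity follows from the existence of a consistent estimator. By Theorem~\ref{thm:kernel}, it remains to reach the rate $\sqrt{\log n}$ when $H=\beta=1/3$.

Let $\kappa_0\in C_c^\infty$ be even with integral $1$, and let $\kappa\in C_c^\infty$ be odd with $\int x\kappa(x)\vd x=\sqrt{2\pi}$. We show that, in the rescaled variables,
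\[
\hat\theta_n:=\frac{n^{1/3}}{\log n}\,\frac{\sum_t\kappa(X_t)}{\sum_t\kappa_0(X_t)}
\]
has this rate.

Repeat Steps 2 to 4 of the proof of Proposition~\ref{prop:exp} with $g=0$ and $m=1$, allowing link $1$ to be cut only if $r_1<n$. Then $c_1(x,0)$ is the integral \eqref{eq:c1} restricted to $r<n$, and $\bar c:=\int\kappa(x)c_1(x,0)\vd x=\log n+O(1)$. Step 3 is unchanged. In Step 4, $w_1(\rho)\lesssim\min(\rho^{-2/3},\rho^{-1})$. For $\rho\leq n$,
\[
\int_0^nw_1(r)\min\Big(1,\frac{1+r}\rho\Big)^H\vd r\lesssim1+\log\frac n\rho\lesssim\Big(\frac n\rho\Big)^{1/12},
\]
so that $w_k(\rho)\lesssim\rho^{(k-1)/3-1}(n/\rho)^{1/12}$ for $k\geq2$. Hence $\|\sF_1\|\lesssim R^{-2H}(R/t)^{H/2}$, while the terms $\lambda^k\sF_{k+1}$, $k\geq1$, and the remainder have norm at most a constant times
\[
e_{R,t}:=R^{-2H}(R/n)^{1/4}(R/t)^{H/2}.
\]
Now $\int\kappa\,\sF_1\vd x=\EE_s\kappa(Y_t^s)$, and $c_1(\cdot,0)$ is odd. With $\bar f_t:=\kappa(X_t)-\lambda\bar c\,\kappa_0(X_t)$ and $R=t-s\geq1$, we obtain
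\begin{equation}\label{eq:crit}
\|\EE_s\bar f_t-\EE_s\kappa(Y^s_t)\|\lesssim e_{R,t}.
\end{equation}
For $s=t$, the same holds with $e_{1,t}$.

Let $h_{t,v}:=\EE_v\kappa'(Y_t^v)$. By It\^o's formula, $v\mapsto\EE_v\kappa(Y_t^v)$ has differential $h_{t,v}(\mathsf k(t-v)\vd W_v+\lambda\vd L_v)$. Since $\int\kappa=0$,
\begin{equation}\label{eq:h}
|h_{t,v}|\lesssim\varrho^{-3H}\exp\big(-|\EE_vY^v_t|/\varrho^H\big),\qquad\varrho=1+t-v .
\end{equation}
Consider the martingale $M_t(s):=\EE_s\bar f_t-\int_0^sh_{t,v}\mathsf k(t-v)\vd W_v$. By \eqref{eq:crit}, \eqref{eq:h} and \eqref{eq:apriori}, its increment between $(t-2R)_+$ and $t-R$ has norm $\lesssim e_{R,t}$, and its increment over $[t-1,t]$ has norm $\lesssim e_{1,t}$. Also $\|M_t(0)\|\lesssim t^{-2H}$. The dyadic argument which led to \eqref{eq:trunc} gives
\[
\Big\|\sum_tM_t(t)\Big\|\lesssim n^{1-2H}+\sum_{R\leq n\text{ dyadic}}(R/n)^{1/4}\sqrt N\lesssim\sqrt N .
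\]
For $v<t\leq t'$, \eqref{eq:h} and \eqref{eq:apriori} give $\EE|h_{t,v}h_{t',v}|\lesssim v^{-H}(1+t-v)^{-2H}(1+t'-v)^{-3H}$. Summing first over $t'$,
\[
\EE\Big(\sum_{t>v}h_{t,v}\mathsf k(t-v)\Big)^2\lesssim v^{-H}\Big((\lceil v\rceil-v)^{2H-1}+\sum_{r=1}^nr^{-3H}\Big).
\]
The integral over $v\in[0,n]$ is $O(N\log n)$. Therefore $\|\sum_t\bar f_t\|\lesssim\sqrt{N\log n}$. Since $\sqrt N=n^{1/3}$,
\[
\hat\theta_n-\theta=\theta\Big(\frac{\bar c}{\log n}-1\Big)+\frac{\sum_t\bar f_t}{\sqrt N\,\hat L_n\log n},
\]
where $\hat L_n=N^{-1}\sum_t\kappa_0(X_t)\to\cL_1>0$ by Lemma~\ref{lem:lln}. So $\sqrt{\log n}\,(\hat\theta_n-\theta)$ is tight.\qed

\end{document}
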